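\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Blow-up sets for a complex valued semilinear heat equation\\ without the type I condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider complex valued solutions of $z_t=\Delta z+z^2$.
In every dimension, and with no assumption on the blow-up rate, we prove that blow-up cannot occur where $\im z$ has a sign.
In one dimension, if $\im z$ initially changes sign $N$ times, the blow-up set has at most $N$ components.
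It has at most $N$ points if $|z|\le C(T-t)^{-\alpha}$ for some $\alpha<2$.
For the viscous Constantin--Lax--Majda equation it has at most $N$ points whatever the rate.
\end{abstract}

\section{Introduction}
The subject of this paper is the complex valued equation
\begin{equation}\label{eq}
 z_t=\Delta z+z^2,\qquad x\in\R^n .
\end{equation}
In terms of the real and imaginary parts of $z=a+ib$, it reads
\[
 a_t=\Delta a+a^2-b^2,\qquad b_t=\Delta b+2ab .
\]
For $n=1$ it contains the viscous Constantin--Lax--Majda equation \cite{CLM,Schochet}
\begin{equation}\label{clm}
 \omega_t=\omega_{xx}+\omega H\omega ,
\end{equation}
where $H$ is the Hilbert transform: if $\omega$ solves \eqref{clm}, then $z=(H\omega+i\omega)/2$ solves \eqref{eq}.
All solutions below are classical.
Bounded continuous data $z_0=a_0+ib_0$ give a unique solution which stays bounded up to any time before its maximal time $T$.
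If $T<\infty$, we call $T$ the {\it blow-up time}.
A point $x_0$ is a {\it blow-up point} if $|z(x_j,t_j)|\to\infty$ along some sequence $(x_j,t_j)\to(x_0,T)$.
The set $\cB$ of these points is closed. It may be empty, since blow-up can take place at space infinity only \cite{Guo}.

The spatially constant solutions $z_0/(1-tz_0)$ are global whenever $b_0\ne0$.
Guo, Ninomiya, Shimojo and Yanagida \cite{Guo} proved global existence for all data with $a_0<Ab_0$ for some constant $A$.
Harada \cite{Harada} then related $\cB$ to the zeros of $b$ under the type I condition
\begin{equation}\label{typeI}
 \sup_{0<t<T}(T-t)\|z(t)\|_{L^\infty}<\infty .
\end{equation}

\begin{thm}[{\rm Theorems 1.3 and 1.4 \cite{Harada}}]\label{thmH}
Let $n=1$ and assume \eqref{typeI}.
\begin{enumerate}
\item[\rm(i)] If $b>0$ or $b<0$ in a neighborhood of $(x_0,T)$ in $\R\times(0,T)$, then $x_0\notin\cB$.
\item[\rm(ii)] If $b_0$ has exactly one zero, then the zero $\gamma(t)$ of $b(t)$ is continuous up to $t=T$, and $\gamma(T)$ is the only possible blow-up point.
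\end{enumerate}
\end{thm}

The later classification of profiles in \cite{Harada2} also assumes \eqref{typeI}, and the solutions constructed in \cite{NZ,Duong} satisfy it.
However, \eqref{typeI} can fail even when $b_0$ has one zero.
A member of Schochet's explicit family \cite{Schochet}, with the constants corrected as in \cite{ALSS}, is
\begin{equation}\label{schochet}
 z=-\frac{12(4+\sqrt6)}{(x+i)^2+kt}+\frac{24kt}{((x+i)^2+kt)^2},\qquad k=10(3+\sqrt6).
\end{equation}
Here $b_0$ is a multiple of $x/(1+x^2)^2$, $T=1/k$, and $z(0,t)\sim24k^{-2}(T-t)^{-2}$.
The computations in \cite{LSSA} indicate that this rate is the stable one for \eqref{clm}.

Our first result removes \eqref{typeI} from Theorem \ref{thmH} (i). It is purely local and holds in every dimension.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^n$ be a domain, $T<\infty$, and let $z$ solve \eqref{eq} in $\Omega\times(0,T)$.
If $b\not\equiv0$ and either $b\ge0$ or $b\le0$ in $\Omega\times(0,T)$, then no point of $\Omega$ is a blow-up point.
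\end{thm}

This follows from a Harnack type estimate for $(1+|z|^2)/b$, Proposition \ref{harnack}.
As an application, let $a_0$ be even and $b_0\not\equiv0$ be odd in $x_1$, with $b_0\ge0$ for $x_1>0$.
By uniqueness and the maximum principle these properties persist, so $\cB\subset\{x_1=0\}$.
In particular the solution with $a_0=(3-4x^2)e^{-x^2}$ and $b_0=2xe^{-x^2}$ from \cite{Guo} has no blow-up point other than the origin, as was suggested in \cite{Harada}.

Next let $n=1$, and suppose that $b_0\not\equiv0$ changes sign at most $N$ times.
For $t$ near $T$ the zeros of $b(t)$ form continuous curves $\gamma_1(t)<\dots<\gamma_m(t)$ with $0\le m\le N$ (see Section \ref{zeros}).
We put
\[
 I_j=\Big[\liminf_{t\to T}\gamma_j(t),\ \limsup_{t\to T}\gamma_j(t)\Big]\cap\R .
\]

\begin{thm}\label{thm2}
Let $n=1$, $T<\infty$, and let $b_0\not\equiv0$ change sign at most $N$ times.
\begin{enumerate}
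\item[\rm(i)] $\cB$ is the union of some of the sets $I_j$, among them all those with more than one point. Thus $\cB$ has at most $N$ components.
\item[\rm(ii)] For every nonempty open interval $J\subset\cB$,
\begin{equation}\label{div}
 \int_0^T\Big(\sup_{J\times(0,t)}|z|\Big)^{1/2}dt=\infty .
\end{equation}
\item[\rm(iii)] Suppose that $\cB$ has no interior point. This holds, for instance, if $\|z(t)\|_{L^\infty}\le C(T-t)^{-\alpha}$ for some $\alpha<2$.
Then each $\gamma_j$ has a limit $\gamma_j(T)\in[-\infty,\infty]$, and $\cB\subset\{\gamma_1(T),\dots,\gamma_m(T)\}$.
\end{enumerate}
\end{thm}

Theorem \ref{thmH} (ii) corresponds to $N=1$ and $\alpha=1$.
Our last result needs no condition on the rate, so it covers behavior like \eqref{schochet}.

\begin{thm}\label{thm3}
In Theorem {\rm\ref{thm2}}, assume further that $z_0(x)\to0$ as $|x|\to\infty$ and that $z_0$ has a bounded holomorphic extension to the upper or the lower half-plane.
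Then $\cB$ has at most $N$ points, and the conclusion of Theorem {\rm\ref{thm2} (iii)} holds.
\end{thm}

The extra assumptions hold for $z_0=(H\omega_0+i\omega_0)/2$ with $\omega_0\in H^1(\R)$.
Hence a solution of \eqref{clm} whose initial vorticity $\omega_0\in H^1(\R)$ changes sign $N$ times has at most $N$ blow-up points.

One case is left open. For general non-holomorphic data, we do not exclude that a zero of $b$ oscillates forever across an interval, with the growth \eqref{div} on every subinterval.
By Theorem \ref{thm2} this is the only way in which $\cB$ can have more than $N$ points.

The use of zero curves to count blow-up points goes back to Chen and Matano \cite{CM} in the real case, and to \cite{Harada} for the zeros of $b$.
The proofs in \cite{Harada} work in self-similar variables, where \eqref{typeI} gives compactness.
We work instead with the linear equation satisfied by $b$, for which $|z|^2$ is a subsolution.

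\section{Preliminary}
\subsection{A subsolution of the equation for $b$}
For a solution $z$ of \eqref{eq}, put $\cL=\pa_t-\Delta-2a$. Direct computation gives
\begin{equation}\label{ident}
 \cL b=0,\qquad \cL1=-2a,\qquad \cL a=-|z|^2,\qquad \cL|z|^2=-2|\nabla z|^2 .
\end{equation}
For $k>0$ we define $E_k(z)=|z|^2+k^2\re z+k^4/2$. Then $E_k(k^2z)=k^4E_1(z)$, and for $0<k'\le2k$
\begin{equation}\label{Ek}
 \tfrac16(k^4+|z|^2)\le E_k(z)\le\tfrac32(k^4+|z|^2),\qquad
 |E_{k'}(z)-E_k(z)|\le C\Big|\frac{k'}k-1\Big|E_k(z).
\end{equation}

\begin{lem}\label{lemS}
Put $Y=e^{-x_1}(z+\frac12)$ and $S=e^{-x_1}E_1(z)=e^{x_1}|Y|^2+\frac14e^{-x_1}$. Then
\[
 \cL S=-2e^{x_1}|\nabla Y|^2,\qquad Y_t-\Delta Y=2\pa_1Y+e^{x_1}Y^2+\tfrac14e^{-x_1}.
\]
\end{lem}
\begin{proof}
Let $w=z+\frac12$ and $E=E_1(z)=|w|^2+\frac14$. By \eqref{ident}, $\cL E-E=-2|\nabla w|^2-2|w|^2$. Hence
\[
 \cL S=e^{-x_1}(\cL E-E+2\pa_1E)=-2e^{-x_1}|\nabla w-we_1|^2=-2e^{x_1}|\nabla Y|^2 .
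\]
The second identity is \eqref{eq} with $z=e^{x_1}Y-\frac12$.
\end{proof}

\subsection{Zeros of $b$}\label{zeros}
We use Sturm's theorem in the following form \cite{Matano,Angenent}.
Let $u$ be a bounded solution of $u_t=u_{xx}+qu$ on $\R\times[0,T']$ with $q$ bounded, and let $u(0)\not\equiv0$ change sign at most $N$ times.
Then for $t>0$ the number of zeros of $u(t)$ is at most $N$ and is nonincreasing in $t$.
If $u(t_1)$ has a multiple zero, this number is strictly larger before $t_1$ than after $t_1$.

We apply this to $b$ for every $T'<T$.
There is $t_0\in(0,T)$ such that, for $t\in[t_0,T)$, $b(t)$ has a constant number $m\le N$ of zeros, all of them simple.
By the implicit function theorem they form continuous curves $\gamma_1<\dots<\gamma_m$ on $[t_0,T)$.

\subsection{Analyticity}
The next lemma is classical (see \cite{Friedman}). We include the proof because a uniform constant is needed. Let $Q_r=(-r,r)\times(-r^2,0]$.

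\begin{lem}\label{analytic}
There is $\theta>0$ such that every solution of \eqref{eq} in $Q_1$ with $|z|\le1$ satisfies $|\pa_x^jz(0,0)|\le j!\,(2\theta)^{-j}$ for all $j\ge0$.
\end{lem}
\begin{proof}
Write $\|\cdot\|_r$ for the supremum over $Q_r$, and set $A_j=\sup_{0<r<1}(1-r)^j\|\pa_x^jz\|_r/j!$.
We apply the interior estimate
\[
 \|u_x\|_r\le C_0\big(d^{-1}\|u\|_{r+d}+d\,\|u_t-u_{xx}\|_{r+d}\big)
\]
to $u=\pa_x^jz$ with $d=(1-r)/(j+1)$. This gives
\[
 A_{j+1}\le eC_0\Big(A_j+\frac1{(j+1)^2}\sum_{l=0}^jA_lA_{j-l}\Big).
\]
Since $A_0\le1$, induction yields $A_j\le(2eC_0)^j$.
\end{proof}

\section{Boundedness of solutions where $b$ has a sign}
By Lemma \ref{lemS}, the quotient $S/b$ obeys a maximum principle wherever $b>0$.
To localize it we have to replace $e^{-x_1}$ by a weight which vanishes on the boundary of a ball, and this produces errors.
The following strict form of the maximum principle absorbs them.

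\begin{lem}\label{gap}
Let $Q=\overline{B_2}\times[-2,0]$. There is $\delta=\delta(n)>0$ such that every solution of \eqref{eq} in $Q$ with $b>0$ satisfies
\[
 \frac Sb(0,0)\le(1-\delta)\max_Q\frac Sb .
\]
\end{lem}
\begin{proof}
{\it Step 1. A differential inequality.}
Let $c>0$ be any constant such that $cS/b<1$ in $Q$, and put
\[
 F=\log\frac{cS}b,\qquad \Psi=e^{4F}<1,\qquad g^2=\frac{e^{x_1}|\nabla Y|^2}S,\qquad D=\Psi\,(g^2+|\nabla F|^2),
\]
with $g\ge0$. We have $\cL S=-2g^2S$, and the formula $S=e^{x_1}|Y|^2+\frac14e^{-x_1}$ gives $|\nabla\log S|\le1+2g$.
Since $\cL b=0$ and $\nabla\log b=\nabla\log S-\nabla F$,
\[
 F_t-\Delta F=-2g^2+2\nabla\log S\cdot\nabla F-|\nabla F|^2 .
\]
Therefore
\[
 \Psi_t-\Delta\Psi=4\Psi\big(-2g^2-5|\nabla F|^2+2\nabla\log S\cdot\nabla F\big).
\]
Using $4g|\nabla F|\le g^2+4|\nabla F|^2$ and $\Psi<1$, we obtain
\begin{equation}\label{Psi}
 \Psi_t-\Delta\Psi\le-4D+2|\nabla\Psi|,\qquad |\Psi_t-\Delta\Psi|\le C(D+\sqrt D).
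\end{equation}
Hence $V=\sqrt{1-\Psi}\in(0,1)$ satisfies
\[
 V_t-\Delta V\ge\frac{2D}V-\frac{|\nabla\Psi|}V+\frac{|\nabla\Psi|^2}{4V^3}\ge2D-V ,
\]
that is, $(\pa_t-\Delta)(e^{2t}V)\ge e^{2t}(2D+V)$.
Let $Q'=B_1\times(-2,-1)$. The positivity of the Dirichlet heat kernel of $B_2$ gives
\begin{equation}\label{small}
 \iint_{Q'}(D+1-\Psi)\le\iint_{Q'}(D+V)\le C\,V(0,0).
\end{equation}

{\it Step 2. Projection to the sphere.}
Let
\[
 \Pi(Y)=\frac{(Y,1)}{1+|Y|^2}\in\C\times\R
\]
be the stereographic projection. The closure $\Sigma$ of its image is a sphere, and
\[
 |\Pi'(Y)\xi|=\frac{|\xi|}{1+|Y|^2},\qquad |\Pi''(Y)|\le\frac C{1+|Y|^2}.
\]
The two vector fields
\[
 X_1=\Pi'(Y)Y^2=\frac{(Y^2-|Y|^4,\,-2|Y|^2\re Y)}{(1+|Y|^2)^2},\qquad
 X_2=\Pi'(Y)1=\frac{(1-Y^2,\,-2\re Y)}{(1+|Y|^2)^2}
\]
have limits as $|Y|\to\infty$. We regard them as continuous functions on $\Sigma$. They satisfy
\begin{equation}\label{nozero}
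 |X_1|+|X_2|=1\quad\text{on }\Sigma .
\end{equation}
Put $v=\Psi\,\Pi(Y)$. In $Q'$ we have $|\nabla Y|^2\le Cg^2(1+|Y|^2)$.
So the equation for $Y$ in Lemma \ref{lemS} and \eqref{Psi} yield
\begin{equation}\label{veq}
 |\nabla v|\le C\sqrt D,\qquad
 \Big|v_t-\Delta v-\Psi\big(e^{x_1}X_1+\tfrac14e^{-x_1}X_2\big)\Big|\le C(D+\sqrt D)
\end{equation}
in $Q'$, where $X_1$ and $X_2$ are evaluated at $\Pi(Y)$.

{\it Step 3. Compactness.}
If the lemma is false, there are solutions $z_j$ and constants $c_j$ for which $\Psi_j<1$ in $Q$ and $\Psi_j(0,0)\to1$.
By \eqref{small}, $D_j\to0$ and $\Psi_j\to1$ in $L^1(Q')$.
Fix $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$.
By \eqref{veq}, the averages $\int\eta v_j\,dx$ are bounded in $W^{1,1}(-2,-1)$, and $\nabla v_j\to0$ in $L^2(Q')$.
By the Poincar\'e inequality, a subsequence of $v_j$ converges in $L^1(Q')$ and almost everywhere to a function $v(t)$ of $t$ alone.
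We may also assume $\Psi_j\to1$ almost everywhere. Then $\Pi(Y_j)\to v(t)\in\Sigma$ almost everywhere.
Passing to the limit in \eqref{veq}, we get
\[
 v'(t)=e^{x_1}X_1(v(t))+\tfrac14e^{-x_1}X_2(v(t))\quad\text{in }\mathcal D'(Q').
\]
The left-hand side does not depend on $x_1$. Thus $X_1(v(t))=X_2(v(t))=0$ for almost every $t$, which contradicts \eqref{nozero}.
\end{proof}

\begin{pro}\label{harnack}
There are constants $p,\Lambda,C$, depending only on $n$, with the following property.
If $z$ solves \eqref{eq} in $\overline{B_1}\times[-1,T)$ and $b>0$ there, then for $|x|<1$ and $0\le t<T$
\[
 \frac{1+|z(x,t)|^2}{b(x,t)}\le\frac{Ce^{\Lambda t}}{(1-|x|^2)^p}\ \max_{\overline{B_1}\times[-1,0]}\frac{1+|z|^2}b .
\]
\end{pro}
\begin{proof}
Let $p>4$ and $\Lambda>0$, and put
\[
 d(x)=1-|x|^2,\qquad k(x)=\frac{2p}{d(x)},\qquad \Gamma=d^pE_{k(x)}(z),\qquad W=e^{-\Lambda t}\,\frac\Gamma b .
\]
The function $W$ is continuous on $\overline{B_1}\times[-1,T)$ and vanishes for $|x|=1$.
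By \eqref{Ek} it suffices to choose $p$ and $\Lambda$ so that, for any $T'\in(0,T)$, the maximum of $W$ over $\overline{B_1}\times[-1,T']$ is not attained at a point $(x_*,t_*)$ with $t_*>0$.
Suppose that it is, and write $d_*=d(x_*)>0$ and $k_*=k(x_*)$. Let $d_0\in(0,1)$ be a small number to be fixed.

{\it Case 1: $d_*\le d_0$.}
After a rotation, $x_*=|x_*|e_1$. For $|x|\le2$,
\[
 d\Big(x_*+\frac x{k_*}\Big)=d_*\Big(1-\frac{|x_*|x_1}p-\frac{d_*|x|^2}{4p^2}\Big).
\]
Since $1-|x_*|\le d_0$, at this point we have
\[
 d^p=d_*^pe^{-x_1}\big(1+O(d_0+p^{-1})\big),\qquad k=k_*\big(1+O(p^{-1})\big).
\]
The function $Z(x,t)=k_*^{-2}z(x_*+x/k_*,\,t_*+t/k_*^2)$ solves \eqref{eq} in the cylinder $Q$ of Lemma \ref{gap}, and $\im Z>0$.
By \eqref{Ek}, for $(x,t)\in Q$,
\[
 W\Big(x_*+\frac x{k_*},\,t_*+\frac t{k_*^2}\Big)\ge\big(1-C(d_0+p^{-1})\big)\,e^{-\Lambda t_*}d_*^pk_*^2\ \frac{e^{-x_1}E_1(Z)}{\im Z}.
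\]
Here $C$ is independent of $\Lambda$, because $t\le0$. At $(0,0)$ equality holds without the first factor.
Since $W$ is maximal at $(x_*,t_*)$, this contradicts Lemma \ref{gap} if $C(d_0+p^{-1})<\delta$. We fix $p$ and $d_0$ accordingly.

{\it Case 2: $d_*>d_0$.}
We have $\Gamma=d^p|z|^2+\alpha_1(x)a+\alpha_0(x)$ with $\alpha_0,\alpha_1$ smooth in $B_1$. By \eqref{ident} and \eqref{Ek}, on $\{d\ge d_0\}$
\[
 \cL\Gamma\le-2d^p|\nabla z|^2+C(1+|z|)|\nabla z|+C(1+|z|^2)\le C_1\Gamma ,
\]
where $C_1=C_1(n)$. We take $\Lambda=C_1+1$. Then at $(x_*,t_*)$
\[
 0\le W_t-\Delta W-2\nabla\log b\cdot\nabla W=e^{-\Lambda t}\,\frac{\cL\Gamma-\Lambda\Gamma}b<0,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Replacing $z$ by $\bar z$ if necessary, we assume $b\ge0$.
By the strong maximum principle, $b>0$ in $\Omega\times[t_1,T)$ for some $t_1\in(0,T)$.
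Given $x_0\in\Omega$, take $r>0$ with $\overline{B_r(x_0)}\subset\Omega$ and $t_1+r^2<T$.
We apply Proposition \ref{harnack} to $r^2z(x_0+rx,\,t_1+r^2+r^2t)$.
Since $|z|\le(1+|z|^2)/b$, the solution is bounded near $(x_0,T)$.
\end{proof}

\section{Location and number of blow-up points}
From now on $n=1$. Theorem \ref{thm1} confines $\cB$ to the sets $I_j$, so the remaining question is whether the zeros of $b$ converge.
A zero which crosses an interval quickly forces $b$ to be very small there.
We show that this is incompatible with a bound on the number of zeros.

\subsection{Motion of zeros for a linear equation}

\begin{lem}\label{reverse}
For each $N$ there is $R\ge1$ such that no real function $u$ on $[-R,R]^2$ has all of the following properties:
\begin{enumerate}
\item[\rm(a)] $u_t=u_{xx}+qu$ with $|q|\le1/R$, and $u(\cdot,0)$ changes sign at most $N$ times;
\item[\rm(b)] $|u(0,0)|=1$, and $|u(x,t)|\le2e^{\kappa x+(\kappa^2-1)t}$ for some $\kappa\in[-2,2]$.
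\end{enumerate}
\end{lem}
\begin{proof}
Otherwise we let $R\to\infty$. By parabolic estimates we obtain a solution $u$ of the heat equation on $\R^2$ which satisfies (b), and $u(\cdot,0)$ changes sign at most $N$ times.
The function
\[
 v(x,t)=e^{-\kappa x+\kappa^2t}u(x-2\kappa t,t)
\]
also solves the heat equation, and $|v|\le2e^{-t}$. Hence $|\pa_x^jv(0,t)|\le C_je^{-t}$ for every $j$.
Choose a polynomial $P\not\equiv0$ with $P\,v(\cdot,0)\ge0$. Since $v(0,0)\ne0$, the integral
\[
 \int_\R P(x)e^{-x^2/4t}v(x,0)\,dx
\]
is positive and nondecreasing in $t>0$.
By the heat kernel formula, it is a finite combination of the $\pa_x^jv(0,t)$ whose coefficients grow at most polynomially in $t$.
So it tends to zero as $t\to\infty$, which is impossible.
\end{proof}

\begin{pro}\label{conv}
Let $u$ be a real solution of $u_t=u_{xx}+qu$ in $[-2,2]\times[t_0,T)$ such that each $u(t)$ has at most $N$ zeros.
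Assume that $|q|+|u|\le M(t)$, where $M\ge1$ is nondecreasing and $\int_{t_0}^T\sqrt M\,dt<\infty$.
Let $\gamma:[t_0,T)\to\R$ be continuous, with $u(\gamma(t),t)=0$ whenever $|\gamma(t)|\le1$.
Then $\tilde\gamma=\max\{-1,\min\{1,\gamma\}\}$ has a limit as $t\to T$.
\end{pro}
\begin{proof}
The constants in this proof may depend on $u$, $M$, $N$ and $T-t_0$.

{\it Step 1. A slowly varying majorant.}
Put $\tau_j=2^{-j}(T-t_0)$. Since $M$ is monotone, $\sum_j\tau_j\sqrt{M(T-\tau_{j+1})}<\infty$. For $\tau>0$ we define
\[
 \mu(\tau)=2\sum_{j\ge0}\tau_j\sqrt{M(T-\tau_{j+1})}\,\min\Big\{\frac\tau{\tau_j},\frac{\tau_j}\tau\Big\}^{1/4},\qquad
 G(\tau)=\int_\tau^\infty\frac{\mu(\sigma)^2}{\sigma^2}\,d\sigma .
\]
Then $\sum_j\mu(\tau_j)<\infty$, and for $\sigma>0$ and $0<\tau\le\tau_0$
\begin{equation}\label{mu}
\begin{gathered}
 \mu(\sigma)\le\mu(\tau)\max\Big\{\frac\sigma\tau,\frac\tau\sigma\Big\}^{1/4},\qquad c\tau^{1/4}\le\mu(\tau)\le C,\\
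 M(T-\tau)\le\frac{\mu(\tau)^2}{\tau^2},\qquad G(\tau)\le\frac{2\mu(\tau)^2}\tau .
\end{gathered}
\end{equation}

{\it Step 2. A lower bound for $u$.}
We claim that there is $K\ge1$ such that, for every $\xi\in[-1,1]$ and $\tau\in(0,\tau_2]$, some point $(x_1,t_1)$ satisfies
\begin{equation}\label{lower}
 |x_1-\xi|<1,\qquad \frac\tau2\le T-t_1\le\tau,\qquad
 |u(x_1,t_1)|\ge\exp\Big(\frac{(x_1-\xi)^2}\tau-KG(\tau/2)\Big).
\end{equation}
Let $h(y)=y^2/(1-y^2)$ for $|y|<1$. Then $h\ge y^2$, $h'^2\ge4h$ and $0<h''\le8(1-y^2)^{-3}$. We put
\[
 \Theta(x,t)=\frac{h(x-\xi)}{T-t}-KG(T-t).
\]
Let $(x_1,t_1)$ be a maximum point of $|u|e^{-\Theta}$ over $|x-\xi|<1$, $\tau/2\le T-t\le\tau_0$. Write $y=x_1-\xi$ and $\sigma=T-t_1$.

The function $u(T-\tau_2)$ is continuous and has finitely many zeros, so its maximum modulus on $|x-\xi|\le1/2$ is bounded below uniformly in $\xi$.
Thus the maximum of $|u|e^{-\Theta}$ is at least $ce^{KG(\tau_2)}$.
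On the other hand, $|u|e^{-\Theta}\le Ce^{KG(\tau_1)}$ for $T-t\ge\tau_1$.
Hence, for large $K$, the maximum is at least $1$ and $\sigma<\tau_1$.
If $\sigma\le\tau$, then \eqref{lower} follows. It remains to exclude $\sigma>\tau$.

Suppose $\sigma>\tau$, and define $r>0$ by
\[
 r^{-2}=(\Theta_x^2-\Theta_t)(x_1,t_1)=\frac{h'(y)^2-h(y)+K\mu(\sigma)^2}{\sigma^2}.
\]
Put $\kappa=r\Theta_x(x_1,t_1)$, so that $r^2\Theta_t(x_1,t_1)=\kappa^2-1$. From $h'^2\ge4h$ we get
\begin{equation}\label{three}
 |\kappa|\le2,\qquad \frac{r^2h(y)}{\sigma^2}\le1,\qquad \frac{r^2K\mu(\sigma)^2}{\sigma^2}\le1 .
\end{equation}
Moreover $\mu(\sigma)^2\ge c\sigma$ and $K+h'(y)^2\ge c\,(K+(1-y^2)^{-4})\ge cK^{1/4}(1-y^2)^{-3}$. Therefore
\begin{equation}\label{rsmall}
 r^2\le CK^{-1/4}\sigma(1-y^2)^3 .
\end{equation}
Let $R$ be given by Lemma \ref{reverse}, and let $x=x_1+rX$, $t=t_1+r^2s$ with $|X|,|s|\le R$.
Below, $o(1)$ refers to $K\to\infty$ and is uniform in $\xi,\tau,X,s$.
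By \eqref{rsmall},
\[
 T-t=\sigma(1+o(1)),\qquad 1-(x-\xi)^2=(1-y^2)(1+o(1)).
\]
As $\tau<\sigma<\tau_1$, the point $(x,t)$ lies in the region over which the maximum was taken.
Taylor's formula and \eqref{rsmall} give $\Theta(x,t)-\Theta(x_1,t)=\kappa X+o(1)$.
Integrating $\Theta_t(x_1,\cdot)$ and using \eqref{mu} and \eqref{three}, we get $\Theta(x_1,t)-\Theta(x_1,t_1)=(\kappa^2-1)s+o(1)$.
Also $r^2|q(x,t)|\le(1+o(1))/K$ by \eqref{mu} and \eqref{three}.
Thus, for large $K$, the function
\[
 (X,s)\mapsto\frac{u(x_1+rX,\,t_1+r^2s)}{|u(x_1,t_1)|}
\]
has the properties (a) and (b) of Lemma \ref{reverse}. This contradiction proves the claim. We now fix $K$.

{\it Step 3. An upper bound after a crossing.}
Let $j\ge2$ and $T-\tau_j\le s_1<s_2\le T-\tau_{j+1}$. Suppose that
\[
 \tilde\gamma(s_1)=\xi-3\rho,\qquad \tilde\gamma(s_2)=\xi+3\rho,\qquad \rho>0 .
\]
The opposite direction is symmetric. Put $\tau=T-s_2$ and $M_*=M(T-\tau/2)$.
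On the rectangle $|x-\xi|\le3\rho$, $s_1\le t\le T-\tau/2$, we define
\[
 w=\begin{cases}|u|&\text{if }t\ge s_2\text{ or }x\le\gamma(t),\\ 0&\text{otherwise.}\end{cases}
\]
Then $w$ is continuous, $w\le M_*$, $w(\cdot,s_1)=0$, and $w_t\le w_{xx}+M_*w$ wherever $w>0$.
By the maximum principle, for every $\nu>0$,
\[
 w\le2M_*e^{(M_*+\nu^2)(t-s_1)-3\nu\rho}\cosh\nu(x-\xi).
\]
We have $t-s_1\le2\tau$. Taking $\nu=\rho/(2\tau)$, we obtain
\begin{equation}\label{upper}
 |u(x,t)|\le2M_*\exp\Big(2\tau M_*-\frac{\rho^2}{2\tau}\Big)\qquad\text{for }|x-\xi|\le\rho,\quad\frac\tau2\le T-t\le\tau .
\end{equation}
Take the point $(x_1,t_1)$ in \eqref{lower}. If $|x_1-\xi|\le\rho$, we compare \eqref{lower} with \eqref{upper}. Otherwise we compare it with $|u|\le M_*$. In both cases
\[
 \frac{\rho^2}{2\tau}\le KG(\tau/2)+2\tau M_*+\log(2M_*)\le\frac{C\mu(\tau)^2}\tau .
\]
The last inequality follows from \eqref{mu}, which gives in particular $\log(2M_*)\le C\tau^{-1/2}\le C\mu(\tau)^2/\tau$.
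Thus the oscillation of $\tilde\gamma$ on $[T-\tau_j,T-\tau_{j+1}]$ is at most $C\mu(\tau_j)$. These bounds are summable, so $\tilde\gamma$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
If $x_0\notin\bigcup_jI_j$, then $b$ has no zero near $(x_0,T)$, and Theorem \ref{thm1} gives $x_0\notin\cB$. Hence $\cB\subset\bigcup_jI_j$.

Let $J$ be a nonempty open interval contained in some $I_j$.
After a translation and a parabolic rescaling we may assume $[-2,2]\subset J$.
Then $\max\{-1,\min\{1,\gamma_j\}\}$ has no limit as $t\to T$.
If the integral in \eqref{div} were finite, Proposition \ref{conv} would apply with $u=b$, $q=2a$ and $M(t)=1+3\sup_{J\times(0,t)}|z|$, and would give such a limit.
So \eqref{div} holds for $J$.

In particular $z$ is unbounded on $J\times(0,T)$ for every such $J$.
Since $\cB$ is closed, it contains every $I_j$ with more than one point. This proves (i).
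Any nonempty open interval in $\cB$ has a subinterval contained in some $I_j$, which proves (ii).
If $\cB$ has no interior point, then by (i) no $I_j$ has more than one point, so every $\gamma_j$ has a limit in $[-\infty,\infty]$.
Finally, a bound with $\alpha<2$ rules out \eqref{div}. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $\C_+$ be the upper half-plane and $\mathcal D=\{|\zeta-2i|\le1\}$.
The next lemma rests on the classical device of multiplying by a real polynomial to obtain a Herglotz function.

\begin{lem}\label{herglotz}
Let $f$ be bounded and holomorphic in $\C_+$ and continuous up to $\R$.
Suppose that $\im f$ has on $\R$ exactly the zeros $\gamma_1,\dots,\gamma_m$, $m\le N$, and changes sign at each of them.
Put $P(\zeta)=\prod_j(\zeta-\gamma_j)(1+\gamma_j^2)^{-1/2}$. Then, with $C=C(N)$,
\begin{equation}\label{herg}
 |P(\zeta)f(\zeta)|\le C\,\frac{(1+|\zeta|)^{2N+4}}{\im\zeta}\,\max_{\mathcal D}|f|,\qquad
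 |f(\zeta)|\le C\,\frac{(1+|\zeta|)^{3N+4}}{(\im\zeta)^{N+1}}\,\max_{\mathcal D}|f| .
\end{equation}
\end{lem}
\begin{proof}
We may assume $\max_{\mathcal D}|f|=1$ and $P\im f\ge0$ on $\R$. The coefficients of $P$ are bounded in terms of $N$.
Let $g=Pf/(\zeta^2+4)^{N+1}$, let $\phi$ be its principal part at $2i$, and put $\phi^*(\zeta)=\overline{\phi(\bar\zeta)}$.
By Cauchy's estimates on $\pa\mathcal D$, the coefficients of $\phi$ are bounded in terms of $N$.

The function $h=g-\phi-\phi^*$ is holomorphic in $\C_+$ and tends to zero at infinity.
On $\R$ we have $\im h=\im g\ge0$, so $\im h\ge0$ in $\C_+$.
Since $|h|\le C$ on $\pa\mathcal D$, we have $|h(2i)|\le C$.
The Schwarz lemma then gives $|h(\zeta)|\le C(1+|\zeta|)^2/\im\zeta$.
Since $(\zeta^2+4)^{N+1}(\phi+\phi^*)$ is a polynomial of degree at most $2N+1$ with bounded coefficients, the first estimate follows.
The second follows from the first and the inequality
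\[
 \frac{|\zeta-\gamma|}{\sqrt{1+\gamma^2}}\ge\frac{\im\zeta}{1+|\zeta|}\qquad(\gamma\in\R). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm3}}]
By the reflection $x\mapsto-x$, we may assume that $z_0$ extends to $\C_+$.

{\it Step 1. The limit at $t=T$ in $\C_+$.}
The functions in $C_0(\R)$ with a bounded holomorphic extension to $\C_+$ form a closed subalgebra, which is invariant under the heat semigroup.
Hence $z(t)$ belongs to it for all $t<T$.
The extension is given by the Poisson integral, which is multiplicative on this algebra and commutes with the heat semigroup.
Therefore $z(\cdot+iy,t)$ solves \eqref{eq} for every $y>0$.

Since $z_0\in C_0(\R)$, there is $L>0$ such that $|z_0(\zeta)|\le1/(2T)$ for $\im\zeta\ge L$.
Comparison with $1/(2T-t)$ gives $|z(\zeta,t)|\le1/T$ there for all $t<T$.
After a parabolic rescaling we may assume $L=1$, so that $z(t)$ is bounded on $\mathcal D$ uniformly in $t$.

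By Lemma \ref{herglotz}, $z(t)$ is bounded on compact subsets of $\C_+$, uniformly for $t\in[t_0,T)$.
The same is true of $z_t=z_{\zeta\zeta}+z^2$, by Cauchy's estimates.
Thus $z$ extends continuously to $\C_+\times[t_0,T]$.
Let $P_t$ be the polynomial of Lemma \ref{herglotz} for $f=z(t)$. We have $|P_t(i)|=1$.
So along a sequence $t\to T$, $P_t$ converges to a polynomial $P\not\equiv0$ of degree at most $N$, and
\begin{equation}\label{final}
 |P(\zeta)z(\zeta,T)|\le C(1+|\zeta|)^{2N+4}/\im\zeta .
\end{equation}
We fix $x_0\in\R$ with $P(x_0)\ne0$ and show that $x_0\notin\cB$.

{\it Step 2. Smallness at the parabolic scale.}
For $R>0$ and $0\le s\le T-t_0$ put
\[
 A(R,s)=R^2\max\{|z(x_0+R\zeta,t)|:\ \zeta\in\mathcal D,\ T-s\le t\le T\}.
\]
This function is continuous, and $A(R,0)=O(R)$ as $R\to0$ by \eqref{final}. We claim that
\begin{equation}\label{claimA}
 A(R,R^2)\to0\qquad\text{as }R\to0 .
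\end{equation}
We select a scale in the spirit of \cite{PQS}.
Suppose that $A(\sqrt{s_k},s_k)\ge\epsilon>0$ for a sequence $s_k\to0$.
Fix $R_0$ such that $A(R,0)<\epsilon$ for $R\le R_0$.
Let $R_k$ be the largest $R\in[\sqrt{s_k},R_0]$ with $A(R,s_k)\ge\epsilon$.
By continuity $R_k\to0$, and for large $k$
\begin{equation}\label{pick}
 A(R_k,s_k)=\epsilon,\qquad A(R,s_k)\le\epsilon\quad\text{for }R_k\le R\le R_0 .
\end{equation}
Put $l_k=s_k/R_k^2\le1$ and
\[
 Z_k(\zeta,t)=R_k^2\,z(x_0+R_k\zeta,\,T+R_k^2t),\qquad -l_k\le t\le0,
\]
and extend $Z_k$ constantly in $t$ for $t\le-l_k$.
By \eqref{pick} and Lemma \ref{herglotz},
\begin{equation}\label{Zbound}
 |Z_k(\zeta,t)|\le C\epsilon\,(1+|\zeta|)^{3N+4}(\im\zeta)^{-N-1}.
\end{equation}
By Cauchy's estimates and the equation, the $Z_k$ are locally uniformly Lipschitz.
Along a subsequence, $l_k\to l$ and $Z_k\to Z$ locally uniformly in $\C_+\times[-1,0]$.
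The limit is holomorphic in $\zeta$, satisfies \eqref{Zbound}, and solves $Z_t=Z_{\zeta\zeta}+Z^2$ for $-l<t<0$.
From $A(R_k,0)\to0$ and \eqref{pick} we get
\[
 Z(\cdot,0)\equiv0,\qquad \max_{\mathcal D\times[-l,0]}|Z|=\epsilon,\qquad |Z(iy,t)|\le\epsilon\quad\text{for }y\ge2 .
\]
In particular $l>0$.

Along the imaginary axis the direction of time is reversed: $U(y,s)=Z(iy,-s)$ solves
\[
 U_s=U_{yy}-U^2\quad(y>2,\ 0<s<l),\qquad U(y,0)=0,\qquad |U|\le\epsilon .
\]
Hence $|U|_s\le|U|_{yy}+\epsilon|U|$ in the sense of distributions. The maximum principle gives
\[
 |U(y,s)|\le\epsilon\,e^{(\epsilon+\nu^2)s-\nu(y-2)}\qquad\text{for every }\nu>0 .
\]
Fix $t\in[-l,0]$. The function $f=Z(\cdot,t)/(\zeta+i)^{3N+4}$ is bounded in $\{\im\zeta\ge1\}$, and it decays faster than any exponential on the imaginary axis.
We apply the Phragm\'en--Lindel\"of principle to $e^{-i\nu\zeta}f$, first in the two quadrants of this half-plane and then in the half-plane itself.
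This gives $|f(\zeta)|\le e^{-\nu(\im\zeta-1)}\sup_{\im\zeta=1}|f|$ for every $\nu>0$.
Thus $Z\equiv0$ on $\C_+\times[-l,0]$. This contradiction proves \eqref{claimA}.

{\it Step 3. Return to the real axis.}
Let $\theta$ be given by Lemma \ref{analytic}.
We apply Lemma \ref{herglotz} to $f(\zeta)=z(x_0+2\rho\zeta,t)$ and use \eqref{claimA} with $R=2\rho$. For small $\rho>0$ we obtain
\[
 |z(x+i\theta\rho,t)|\le\rho^{-2}\qquad\text{for }|x-x_0|\le2\rho,\quad T-4\rho^2\le t<T .
\]
Let $|x-x_0|\le\rho$ and $T-\rho^2\le t<T$. The rescaled form of Lemma \ref{analytic}, applied to the solution $z(\cdot+i\theta\rho,\cdot)$, gives
\[
 |\pa_\zeta^jz(x+i\theta\rho,t)|\le\rho^{-2}\,j!\,(2\theta\rho)^{-j}.
\]
The Taylor series of $z(\cdot,t)$ at $x+i\theta\rho$ therefore converges in the disc of radius $2\theta\rho$. Summing it at $x$, we get $|z(x,t)|\le2\rho^{-2}$. Hence $x_0\notin\cB$.

We have shown that $\cB\subset\{P=0\}$, so $\cB$ has at most $N$ points. Theorem \ref{thm2} (iii) now applies, and the proof is complete.
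\end{proof}

\end{document}
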